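# Band Topology Separates Localization from $\mathcal{PT}$-Symmetry Breaking in Spin-Orbit-Coupled non-Hermitian Quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Aubry-André-Harper chain with a complex phase $h$, the breaking of $\mathcal{PT}$ symmetry, the jump of a spectral winding number and the onset of localization occur together, $h_{PT}=h_t=h_c$. It has been proposed that Rashba coupling produces $h_c=h_{PT}<h_t$. We prove that $h_{PT}=h_t\le h_c$ for every finite-range hopping, with any number of bands and in any dimension, so the proposed order cannot occur. The opposite order does occur, and band topology causes it. For a two-band insulator $\mathbf b(k)\cdot\boldsymbol\sigma$ in two dimensions, with a weak, long-wavelength Diophantine modulation, $h_c=h_t$ if and only if the Chern number vanishes. Otherwise there is a $\mathcal{PT}$-broken, topologically nontrivial window with no normalizable eigenstate at any energy or phase, and we bound its width explicitly. In a quantum spin Hall insulator with weak Rashba coupling, the $\mathbb Z_2$ invariant still excludes every exponentially localized eigenstate from this window.

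---

*Introduction–* A non-Hermitian lattice carries topological invariants that have no Hermitian counterpart, namely the winding numbers of its complex spectrum [1]. Longhi [2] connected them to Anderson localization. When the phase of the Aubry-André-Harper (AAH) potential acquires an imaginary part $h$, the spectrum becomes complex at $h_{PT}$, a winding number jumps at $h_t$, and the states localize at $h_c$. In the AAH chain the three values agree. For single-band chains this link has since been explained through Lyapunov exponents and Avila's global theory [3,4].

Acharya, Chakrabarty, Sahu and Datta [5] added Rashba spin-orbit (RSO) coupling to the chain and reported $h_c=h_{PT}<h_t$. Other departures from the AAH picture have been found, largely numerically. They include an intermediate critical phase with $p$-wave pairing [6], a mismatch of transitions with modulated hopping [7], and mobility edges with non-Abelian potentials [8]. A single-band model in two dimensions was treated in Ref. [9]. To our knowledge, it has not been established which orders of the transitions are possible with several bands, or what selects among them.

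This Letter addresses both questions for the complex AAH potential. Theorem 1 gives $h_{PT}=h_t\le h_c$ for arbitrary spin-orbit coupling and corrects the conclusion of Ref. [5]. Our main results are Theorems 3 and 4. They show that in two dimensions a Chern number or a $\mathbb Z_2$ invariant delays localization beyond the topological transition.

One ingredient is known. A Chern-class obstruction to measurable eigensections of quasiperiodic cocycles was obtained by Azimifard [10], and related physics appears in driven qubits [11] and in Hermitian Chern bands with quasiperiodic potentials [12]. We claim no novelty for this obstruction (Lemma 1), and include a short proof by the method of Refs. [13]. What we add is the phase diagram of the full lattice Hamiltonian, at all real and complex energies, and the $\mathbb Z_2$ obstruction, which acts where the Chern class is zero.

*Model–* We consider non-interacting particles with $m$ internal states on $\mathbb Z^d$,

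$$(H\psi)_n=\sum_r T_r\psi_{n+r}+V\cos(\omega\cdot n+\phi)\,\psi_n,\qquad \phi=\theta+ih. \tag{1}$$

The sum is finite, $T_{-r}=T_r^\dagger$, $V>0$, $h\ge0$ and $\omega=2\pi\alpha$. The numbers $1,\alpha_1,\dots,\alpha_d$ are rationally independent. We call $\alpha$ Diophantine if $|e^{in\cdot\omega}-1|$ is bounded below by a constant times a power of $1/|n|$ for $n\neq0$. The Bloch matrix is $T(k)=\sum_rT_re^{ik\cdot r}$, and $\langle\cdot\rangle$ is the average over the Brillouin zone.

If the hopping commutes with an antiunitary map that sends $n\to-n$, then $H$ is $\mathcal{PT}$-symmetric at $\theta=0$. We call the phase unbroken when the spectrum is real, whether or not this symmetry is present.

In momentum space,

$$H=T(k)+\frac V2\left(\zeta S+\zeta^{-1}S^{-1}\right),\qquad \zeta=e^{h-i\theta}, \tag{2}$$

where $(Sf)(k)=f(k+\omega)$. We introduce the dual transfer matrix

$$A(k)=\begin{pmatrix}X(k)&-1\\1&0\end{pmatrix},\qquad X=\frac2V\,(E-T), \tag{3}$$

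and the operator $\mathcal A_E=S^{-1}A$ on $L^2(\mathbb T^d,\mathbb C^{2m})$. The Schur complement of the lower right block of $\zeta S-A$ is $\frac2V(H-E)$. Hence $E$ is in the spectrum of $H$ exactly when $\zeta$ is in the spectrum of $\mathcal A_E$. Likewise, $\psi\in\ell^2$ is an eigenvector of $H$ exactly when $\xi(k)=(\hat\psi(k),\zeta^{-1}\hat\psi(k-\omega))$ obeys

$$A(k)\,\xi(k)=\zeta\,\xi(k+\omega). \tag{4}$$

Let $A_n(k)=A(k+(n-1)\omega)\cdots A(k)$, with Lyapunov exponents $\lambda_1(E)\ge\dots\ge\lambda_{2m}(E)$. Their partial sums are

$$\Lambda_j=\lambda_1+\dots+\lambda_j=\inf_n\frac1n\left\langle\log\|\wedge^jA_n\|\right\rangle. \tag{5}$$

Each $\Lambda_j$ is subharmonic in $E$ [14] and upper semicontinuous in $(\alpha,E,T)$. At $\alpha=0$, Eq. (5) is the zone average of the logarithms of the $j$ largest eigenvalue moduli of $A(k)$. We use three standard facts.

**(F1)** Conjugation by $e^{in\cdot k}$ multiplies $\mathcal A_E$ by $e^{in\cdot\omega}$. Its spectrum is therefore rotation invariant, and that of $H$ is independent of $\theta$. Suppose that a circle $|\zeta|=e^y$ misses the spectrum. The Riesz projection onto the part outside the circle commutes with every $e^{in\cdot k}$, so it is multiplication by a matrix $\Pi(k)$. This matrix is analytic in $k$ and $E$, because the circle still misses the spectrum after small complex shifts of $k$ and $E$. Its range is an invariant bundle whose rank is the number of exponents above $y$, and no exponent equals $y$.

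**(F2)** On a continuous invariant bundle, $\log|\zeta|$ for $\zeta$ in the spectrum lies between the smallest and largest exponents of that bundle. This is Furman's uniform upper bound for uniquely ergodic systems [15], applied to $A_n$ and its inverse.

**(F3)** Suppose that for every $k$ the $j$th and $(j+1)$th eigenvalues of $A(k)$, ordered by modulus, have different moduli. Then all nearby matrix functions have, for small $\alpha$, a dominated invariant splitting of ranks $j$ and $2m-j$ [16]. It depends continuously on $(\alpha,A)$ and reduces to the eigenspaces at $\alpha=0$. In particular $\lambda_j>\lambda_{j+1}$, and $\Lambda_j$ is continuous there. By (F2), the bundles are of the kind described in (F1).

For large $|E|$, the contraction principle solves

$$K(k)=X(k)-K(k-\omega)^{-1},\qquad K=X+O(1/|E|). \tag{6}$$

The vectors $(u,K(k-\omega)^{-1}u)$ form an invariant bundle. On it $A$ acts as $K$, and on the quotient as $K^{-1}$. Thus exactly $m$ exponents are positive.

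At nonreal $E$ the unit circle misses the spectrum, since $H$ is Hermitian at $h=0$. By (F1), $\lambda_m>0>\lambda_{m+1}$ throughout both half-planes. At real $E$, the matrix $A$ preserves the Wronskian

$$W(\xi,\chi)=\xi^\dagger\begin{pmatrix}0&1\\-1&0\end{pmatrix}\chi,$$

so $\lambda_j=-\lambda_{2m+1-j}$. Hence $\lambda_m\ge0\ge\lambda_{m+1}$ for every $E$.

*Winding number, symmetry breaking and the order of the transitions–* Let $\tau$ be the trace per site, averaged over $\theta$. We define

$$\Phi(E,h)=\tau\log|H-E|,\qquad w(E,h)=-\partial_h^+\Phi(E,h), \tag{7}$$

where $\partial_h^+$ is the right derivative. Outside the spectrum, $w=-i\tau[(H-E)^{-1}\partial_\theta H]$. This is the infinite-lattice form of the winding number of Refs. [2,5].

The thresholds are defined as follows:

- $h_{PT}$ is the infimum of the $h$ at which the spectrum is not real.
- $h_t$ is the infimum of the $h$ at which $w(E,h)\ne0$ for some base energy $E$.
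- $h_c$ is the infimum of the $h>0$ at which $H$ has an $\ell^2$ eigenvector for some $\theta$.

The function $\Phi$ is the logarithm of a Fuglede-Kadison determinant. For a bounded cocycle with bounded inverse over an ergodic map, Deninger's formula [17] states that the logarithmic determinant of $1-\mathcal A$ is $\sum_j\max(\lambda_j,0)$. We apply it to $\zeta^{-1}\mathcal A_E$. The determinant is multiplicative, so the Schur complement gives

$$\sum_{j=1}^{2m}\max(\lambda_j,h)=mh+m\log\frac2V+\Phi .$$

The last $m$ exponents are nonpositive. Therefore

$$\Phi=m\log\frac V2+\sum_{j=1}^m\max(\lambda_j,h),\qquad w=-\#\{j\le m:\lambda_j(E)\le h\}. \tag{8}$$

For single-band chains, relations of this type appear in Refs. [3,4].

**Theorem 1.** *Let $\gamma=\inf_{E\notin\mathbb R}\lambda_m(E)$. Then $\gamma=\inf_{E\in\mathbb C}\lambda_m(E)$, and*

$$h_{PT}=h_t=\gamma\le h_c. \tag{9}$$

*Proof.* The sum in Eq. (8) equals $\max_{0\le j\le m}[\Lambda_j+(m-j)h]$, with $\Lambda_0=0$, so $\Phi$ is subharmonic in $E$. The functions $\Phi(E,\gamma)$ and $\Phi(E,0)$ agree off the real axis, and subharmonic functions that agree almost everywhere agree everywhere. Thus $\lambda_m\ge\gamma$ at real energies too, and Eq. (8) gives $h_t=\gamma$.

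If $h<\gamma$ and $E$ is not real, (F2) shows that $|\zeta|=e^h$ misses the spectrum of $\mathcal A_E$. The spectrum of $H$ is then real.

If $h>\gamma$, choose a nonreal $E$ with $\lambda_m(E)<h$. Were the spectrum of $H$ real, (F1) would make the number of exponents above $h$ constant on the half-plane containing $E$. That number is $m$ at large energy and less than $m$ at $E$, a contradiction. Hence $h_{PT}=\gamma$.

Finally, Eq. (4) gives $A_n(k)\xi(k)=\zeta^n\xi(k+n\omega)$. By Oseledets' theorem and recurrence, $h$ is then a Lyapunov exponent. For $h>0$ this forces $h\ge\lambda_m(E)\ge\gamma$. ∎

*Drift and the existence of localized states–* We next determine when a point of the spectrum is an eigenvalue. Let $\mathcal L$ be a smooth line bundle invariant under a smooth invertible cocycle $A$. In local unit frames $e(k)$, write

$$A(k)e(k)=c(k)e(k+\omega),\qquad \mathcal B_a=-i\,e^\dagger\partial_ae .$$

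The combination

$$\beta_a(k)=\partial_a\arg c(k)+\mathcal B_a(k+\omega)-\mathcal B_a(k) \tag{10}$$

is independent of the frame, and hence periodic. We call $v=\langle\beta\rangle$ the drift.

To evaluate it, write $A|_{\mathcal L}$ as a periodic nonvanishing function $c_0$ times parallel transport along $k+s\omega$, $0\le s\le1$. Then $\arg c=\arg c_0-\int_0^1\omega\cdot\mathcal B(k+s\omega)\,ds$, so

$$\beta_a=\partial_a\arg c_0+\sum_b\omega_b\int_0^1\Omega_{ba}(k+s\omega)\,ds ,$$

where $\Omega_{ba}=\partial_b\mathcal B_a-\partial_a\mathcal B_b$ is the Berry curvature. Averaging gives

$$v_a=\nu_a+\sum_b\alpha_b\,C_{ba}. \tag{11}$$

Here $\nu_a$ are the winding numbers of $c_0$, and $C_{ba}=2\pi\langle\Omega_{ba}\rangle$ are the Chern numbers of $\mathcal L$. All are integers. So $v$ is unchanged by continuous deformations at fixed $\alpha$, and $v=0$ only if all of these integers vanish. The second term is analogous to the flux-induced winding in the chiral magnetic skin effect [18].

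**Lemma 1** (cf. [10,13]). *If $v\ne0$, no nonzero measurable section of $\mathcal L$ satisfies Eq. (4), for any $\zeta$.*

*Proof.* Define a unitary operator on sections by $(Us)(k+\omega)=A(k)s(k)/|c(k)|$. A solution of Eq. (4) is nonzero almost everywhere by ergodicity, and $\xi/|\xi|$ would be an eigenvector of $U$.

Choose $a$ with $v_a\ne0$, and let $D=-i\partial_a+\mathcal B_a$. This operator is symmetric on smooth sections, and Eq. (10) says that $U^{-1}DU=D+\beta_a$. By unique ergodicity,

$$U^{-n}DU^n=D+\sum_{l=0}^{n-1}\beta_a(k+l\omega)=D+n\,[v_a+o(1)],$$

uniformly in $k$. For smooth sections $s_1,s_2$ it follows that

$$nv_a\,(s_1,U^ns_2)=(Ds_1,U^ns_2)-(s_1,U^nDs_2)+o(n).$$

The right side is $o(n)$. Thus $U^n\to0$ weakly, and $U$ has no eigenvector. ∎

We call the circle $|\zeta|=e^h$ a *simple channel* if it is an isolated part of the spectrum of $\mathcal A_E$ and its Riesz bundle is a line bundle.

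**Theorem 2.** *Let $|\zeta|=e^h$ be a simple channel at energy $E$, with drift $v$. If $v\ne0$, then $E$ is not an eigenvalue of $H$ for any $\theta$. If $v=0$ and $\alpha$ is Diophantine, then $E$ is an eigenvalue, with an exponentially decaying eigenvector, for a dense set of $\theta$.*

*Proof.* An eigenvector of $\mathcal A_E$ on this circle is a section of the line bundle, so Lemma 1 gives the first claim.

If $v=0$, the Chern numbers vanish and the bundle is trivial. Approximate a continuous frame by a trigonometric polynomial, project it onto the bundle and normalize. This gives a periodic analytic frame $e$. In it, $v$ is the winding vector of $c$, so $\log c$ is periodic and analytic.

As usual in Aubry duality, the Diophantine condition lets us solve

$$\log c(k)=\log\zeta_0+f(k+\omega)-f(k)$$

by Fourier series, with $f$ analytic and $|\zeta_0|=e^h$. Then $\xi=e^fe$ is an analytic solution of Eq. (4), so $\psi$ decays exponentially. Multiplying $\xi$ by $e^{in\cdot k}$ gives a dense set of phases. ∎

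This settles the chain of Ref. [5]. Its hopping matrix is $-(t+i\alpha_z\sigma_y+i\alpha_y\sigma_z)$, where $\alpha_y,\alpha_z$ are the RSO amplitudes. A constant spin rotation turns it into two scalar chains with hopping modulus $t'=(t^2+\alpha_y^2+\alpha_z^2)^{1/2}$.

In each chain, every nonreal point of the spectrum belongs to a simple channel. Its drift is zero, as one sees by moving $E$ to infinity and using Eq. (6). The dual exponent is that of the almost Mathieu operator, whose minimum is $\max\{0,\log(2t'/V)\}$ [19,20]. For Diophantine $\alpha$, therefore,

$$h_c=h_{PT}=h_t=\max\left\{0,\ \log\frac{2\sqrt{t^2+\alpha_y^2+\alpha_z^2}}{V}\right\}. \tag{12}$$

The reduced Hamiltonian from which Ref. [5] computes $h_t$ has $(\alpha_y+\alpha_z)^2$ in place of $\alpha_y^2+\alpha_z^2$. The two expressions agree when one amplitude vanishes, and the former is larger when both are positive. These are the cases in which coincidence and separation, respectively, were reported.

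*Metal-insulator transition and phase diagram in the presence of a Chern band–* We now come to the main results. Take $d=2$ and

$$T_0(k)=\mathbf b(k)\cdot\boldsymbol\sigma,\qquad \epsilon(k)=|\mathbf b(k)|,\qquad V<\epsilon_{\min}. \tag{13}$$

The two bands have Chern numbers $\pm C$. Define $g(z)\ge0$ by

$$2V\cosh g(z)=|z-V|+|z+V|,$$

so that $g(x)=\operatorname{arccosh}(x/V)$ for real $x\ge V$. Set

$$h_1=\min_{E\ge0}\langle g(E-\epsilon)\rangle,\qquad h_2=\langle g(\epsilon)\rangle. \tag{14}$$

We have $g=0$ on $[-V,V]$ and $g'(x)\ge1/x$ for $x>V$. Taking $E=\epsilon_{\min}$ therefore gives

$$h_2-h_1\ \ge\ \log\min\left\{\frac{\epsilon_{\max}}{\epsilon_{\max}-\epsilon_{\min}},\ \frac{\epsilon_{\min}}V\right\}>0. \tag{15}$$

This bound is arbitrarily large for narrow bands and a weak potential.

**Theorem 3.** *Fix $0<\delta<(h_2-h_1)/2$. There is $\eta>0$ such that, whenever $|\alpha|<\eta$ and $\sup_k\|T-T_0\|<\eta$, we have $h_{PT}=h_t<h_1+\delta$ and the following alternative.*

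*(a) If $C\ne0$, then for $0<h<h_2-\delta$ the Hamiltonian has no $\ell^2$ eigenvector, at any energy and any $\theta$. Hence $h_c-h_t>h_2-h_1-2\delta$.*

*(b) If $C=0$ and $\alpha$ is Diophantine, then for $h_t<h<h_2-\delta$ every nonreal point of the spectrum is an eigenvalue, with an exponentially decaying eigenvector, for a dense set of $\theta$. Hence $h_c=h_t$.*

We first locate the relevant energies. For later use we also allow the time-reversal double

$$T_0(k)\oplus\overline{T_0(-k)},\qquad\text{with }\epsilon(-k)=\epsilon(k). \tag{16}$$

Write $m=2r$, where $r=1$ for Eq. (13) and $r=2$ for Eq. (16). Put $R=\epsilon_{\max}+V\cosh h_2+2$. For $h\le h_2$ and $\eta<1$, the spectrum of $H$ lies in $|E|<R$.

**Lemma 2.** *There are $\kappa,\eta>0$ such that the following hold for $|\alpha|<\eta$ and for hoppings within $\eta$ of the reference model.*

*(i) $\gamma<h_1+\delta$.*

*(ii) $\lambda_m(E)>h_2-\delta$ if $|\mathrm{Re}\,E|\le\kappa$ and $|E|\le R$.*

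*(iii) On $\mathcal R=\{|\mathrm{Re}\,E|\ge\kappa,\ |E|\le R\}$ there is a dominated splitting $\mathcal F^+\oplus\mathcal C\oplus\mathcal F^-$ of ranks $r,2r,r$, and $\lambda_r>h_2-\delta$.*

*Proof.* For the reference model, the eigenvalues $\mu$ of $A(k)$ solve $\mu+\mu^{-1}=2(E\mp\epsilon)/V$. The values of $\log|\mu|$ are thus $\pm g(E-\epsilon)$ and $\pm g(E+\epsilon)$, each $r$ times. The function $g$ is nondecreasing in $|\mathrm{Re}\,z|$ and in $|\mathrm{Im}\,z|$, and it increases strictly with $|\mathrm{Re}\,z|$ beyond $V$. So for $\mathrm{Re}\,E>0$,

$$g(E+\epsilon)>g(E-\epsilon),\qquad g(E+\epsilon)\ge g(\epsilon). \tag{17}$$

For $\mathrm{Re}\,E<0$ the two bands exchange roles.

(i) Choose a nonreal $E_0$ near the minimizer in Eq. (14), with $\mathrm{Re}\,E_0>0$ and $\langle g(E_0-\epsilon)\rangle<h_1+\delta$. By (F3), $\Lambda_r$ and $\Lambda_{2r}$ are continuous at this point. The bound $\lambda_m\le(\Lambda_{2r}-\Lambda_r)/r$ gives the claim.

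(ii) At $E=iy$ no eigenvalue has modulus one, so $\Lambda_m$ is continuous there. Then $\lambda_m=\Lambda_m-\Lambda_{m-1}$ is lower semicontinuous, and its value at $\alpha=0$ is $\langle g(iy+\epsilon)\rangle\ge h_2$. Compactness of $|y|\le R$ supplies $\kappa$ and $\eta$.

(iii) On the compact set $\mathcal R$, Eq. (17) and (F3) give the splitting after decreasing $\eta$. The exponent $\lambda_r=\Lambda_r-\Lambda_{r-1}$ is lower semicontinuous, and it is at least $h_2$ at $\alpha=0$. ∎

Suppose now that Eq. (4) has a solution with $0<h<h_2-\delta$. Since $h$ is an exponent, $\lambda_m\le h$, and (ii) places $E$ in $\mathcal R$. By (iii) and (F2), $\xi$ is a section of $\mathcal C$.

*Proof of Theorem 3.* The bound on $h_t$ is Lemma 2(i).

Consider first a nonreal $E\in\mathcal R$. The unit circle splits $\mathcal C$ into two line bundles. The outer one, $\mathcal L$, is a simple channel with exponent $\lambda_2$. It varies continuously over each of the four connected pieces of $\mathcal R\setminus\mathbb R$, so its integers in Eq. (11) can be computed at one fixed energy in each piece.

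At these four energies, for small $\eta$, (F3) makes $\mathcal L$ a small deformation of the eigenline $\{(\mu u,u)\}$, where $u$ belongs to one band of $T_0$. Its Chern number is therefore $\pm C$. If $C=0$, its multiplier in a periodic frame is close to $\mu$. This depends on $k$ only through the real number $\epsilon(k)$, so it has no winding. Hence $v=0$ exactly when $C=0$.

By Theorem 2, there is no nonreal eigenvalue in case (a). In case (b), (F2) shows that a nonreal point of the spectrum has $\lambda_2\le h$. It therefore lies in $\mathcal R$, where $\lambda_1>h$, and so $\lambda_2=h$. Theorem 2 makes it an eigenvalue. Such points exist for every $h>h_t$ by Theorem 1, which proves (b).

It remains to exclude real eigenvalues in case (a). Here $\mathcal C$ need not split continuously, and we use its determinant bundle instead. Both $\mathcal F^+$ and $\mathcal F^-$ are deformations of the bundle of the same band. The total bundle is trivial, so $\wedge^2\mathcal C$ has Chern number $\pm2C\neq0$.

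The Wronskian is conserved, and $|\lambda_2|,|\lambda_3|<\lambda_1=-\lambda_4$. Iterating forward or backward shows that $\mathcal C$ is $W$-orthogonal to $\mathcal F^\pm$. Hence $W$ is nondegenerate on $\mathcal C$.

For a solution of Eq. (4), the integrable function $q=W(\xi,\xi)$ obeys $q(k)=|\zeta|^2q(k+\omega)$. Since $|\zeta|>1$, it vanishes. Choose a measurable section $\chi$ of $\mathcal C$ with $W(\xi,\chi)=1$. It is unique modulo $\xi$, and conservation of $W$ gives $A(k)\chi(k)=\bar\zeta^{-1}\chi(k+\omega)$ modulo $\xi$. The nonzero section $\xi\wedge\chi$ therefore satisfies

$$\wedge^2A(k)\,(\xi\wedge\chi)(k)=(\zeta/\bar\zeta)\,(\xi\wedge\chi)(k+\omega). \tag{18}$$

This contradicts Lemma 1 for the line bundle $\wedge^2\mathcal C$. ∎

For $h_1+\delta\le h<h_2-\delta$ we have $\lambda_2(E_0)<h<\lambda_1(E_0)$. The energy $E_0$ then lies in a true point gap, with $w=-1$.

Two further estimates show that the window can lie between a real-spectrum phase and a phase with localized states.

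*Positivity of $h_t$.* Suppose that the hopping has range one along $x$, and that the coefficient $T_x$ of $e^{ik_x}$ is a constant matrix. Following Herman [19], we regard $zA$ as a polynomial in $z=e^{ik_x}$. At $z=0$ it equals $\mathrm{diag}(-2T_x^\dagger/V,0)$, so subharmonicity gives $\Lambda_m\ge\log|\det(2T_x/V)|$.

For $|E|\le\|T\|+2V$ we have $\lambda_1\le\log(4\|T\|/V+5)$. For larger $|E|$, the operator $H-E$ is invertible as long as $\cosh h\le2$, so $\lambda_m\ge\operatorname{arccosh}2$. Together these give

$$h_t\ge\min\left\{\operatorname{arccosh}2,\ \log\frac{|\det(2T_x/V)|}{(4\|T\|/V+5)^{m-1}}\right\}. \tag{19}$$

This is positive for small $V$ whenever $T_x$ is invertible.

*Finiteness of $h_c$.* Suppose that $\alpha$ is Diophantine and that $\langle T\rangle$ has a simple eigenvalue. Let $Y$ be the trigonometric polynomial with $Y(k+\omega)-Y(k)=T(k)-\langle T\rangle$. For large real $E$, conjugation by $1+Y/E$ turns the cocycle $K$ of Eq. (6) into

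$$\frac{2E}V\left[1-\frac{\langle T\rangle}E+O(E^{-2})\right].$$

Without the error term, the bracket defines a normal operator whose spectral circles are separated by distances of order $1/E$. The circle of the simple eigenvalue therefore stays isolated as the error is switched on. It gives a simple channel with $v=0$ and a positive exponent, so $h_c<\infty$ by Theorem 2.

As an example, take the Qi-Wu-Zhang model [21]

$$\mathbf b=(2\sin k_x,\ 2\sin k_y,\ 1+\cos k_x+\cos k_y),\qquad V=1/5. \tag{20}$$

Here $|C|=1$, $\epsilon_{\min}=1$, $\epsilon_{\max}=\sqrt{10}$, $|\det T_x|=3/4$ and $\langle T\rangle=\sigma_z$. Equation (15) gives $h_2-h_1>0.38$. The ratio in Eq. (19) is $75/(20\sqrt{10}+5)>1$. For every sufficiently small Diophantine $\alpha$, therefore,

$$0<h_{PT}=h_t<h_c<\infty,\qquad h_c-h_t>0.38. \tag{21}$$

*Behavior of a quantum spin Hall insulator in the presence of RSO coupling–* Doubling Eq. (20) as in Eq. (16) gives the Bernevig-Hughes-Zhang model [22]. With a Rashba term it reads

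$$T=2\sin k_x\,\sigma_xs_z+2\sin k_y\,\sigma_y+(1+\cos k_x+\cos k_y)\,\sigma_z+t_R\,(s_x\sin k_y-s_y\sin k_x), \tag{22}$$

where $\mathbf s$ acts on spin. Time reversal is $\Theta=J\mathcal K$, with $J=is_y$ and $\mathcal K$ complex conjugation. Let $\mathcal P$ be $s_z\sigma_z$ combined with $n\to-n$. Then $\mathcal P\Theta$ commutes with $H$ at $\theta=0$, so this model is exactly $\mathcal{PT}$-symmetric.

At $t_R=0$, Theorem 3(a) applies to each spin. For $t_R\ne0$ the spins mix, and the relevant bundle has rank two and zero Chern number. The obstruction survives as a parity, of the type introduced by Kane and Mele [23].

**Theorem 4.** *Let $C$ be odd, and fix $\delta$ as in Theorem 3. There is $\eta>0$ such that the following holds for $|\alpha|<\eta$ and every time-reversal-symmetric hopping within $\eta$ of Eq. (16). We have $h_{PT}=h_t<h_1+\delta$, and for $0<h<h_2-\delta$ there is no eigenvector with $\sum_n|\psi_n|<\infty$, at any energy and any $\theta$.*

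*Proof.* The bound on $h_t$ is Lemma 2(i). Suppose that a summable eigenvector exists. Then $E\in\mathcal R$, and $\xi$ is a continuous section of $\mathcal C$. It vanishes nowhere, because its zero set is closed and invariant under $k\to k+\omega$.

*Step 1: a pairing.* Time reversal and Hermiticity give $T(-k)^TJ=JT(k)$. With $B=\mathrm{diag}(J,-J)$, this implies

$$A(-k)^TB=BA(k) \tag{23}$$

for every complex $E$. Put $k^*=\omega-k$, and pair the fibers over $k^*$ and $k$ by the antisymmetric form $\{\xi',\xi\}=\xi'^TB\xi$.

By Eq. (23), $\mathcal A_E$ is symmetric for the bilinear form $\int\{\xi'(k^*),\xi(k)\}\,dk$. So are its Riesz projections. The pairing is thus nondegenerate on every Riesz bundle.

Let $\xi_1,\xi_2$ be continuous solutions of Eq. (4) with eigenvalues $\zeta_1,\zeta_2$. By Eq. (23), the function $f(k)=\{\xi_1(k^*),\xi_2(k)\}$ obeys $\zeta_2f(k+\omega)=\zeta_1f(k)$. It vanishes if $|\zeta_1|\ne|\zeta_2|$. If $\xi_1=\xi_2$, it is constant and odd under $k\to k^*$, so it again vanishes. In particular,

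$$\{\xi(k^*),\xi(k)\}=0. \tag{24}$$

*Step 2: the unit circle misses the spectrum of $\mathcal A_E$.* For nonreal $E$ this is known. For real $E$, the vector $\Theta\psi$ is an eigenvector at phase $\bar\phi$. It gives a continuous section $\tilde\xi$ of $\mathcal C$ with eigenvalue $1/\bar\zeta$.

The sections $\xi$ and $\tilde\xi$ have different exponents, so they are independent somewhere, and hence everywhere by invariance. They span an invariant rank-two bundle $\mathcal I$, on which the pairing vanishes by Step 1. Since $\mathcal C$ has rank four, $\mathcal C/\mathcal I$ is dual to $\mathcal I$, and $\mathcal A_E$ acts on it by the transpose. On both bundles the spectrum consists of the circles $|\zeta|=e^{\pm h}$. The unit circle therefore misses the spectrum on $\mathcal C$. By (F2), it also misses the spectrum on $\mathcal F^\pm$.

In either case, the part of $\mathcal C$ outside the unit circle is a rank-two Riesz bundle $\mathcal E$. It has a nowhere-vanishing continuous section obeying Eq. (24).

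*Step 3: deformation.* The existence of such a section is preserved when the Riesz bundle is deformed continuously. To see this, identify two nearby bundles by projection. Their pairings are related by $\{\xi',\xi\}_{\rm new}=\{\xi',G(k)\xi\}$, with $G$ close to the identity. Antisymmetry gives $\{\xi',G(k)\xi\}=\{G(k^*)\xi',\xi\}$. The power series $G^{1/2}$ has the same property, and so it carries one pairing into the other.

If $E$ is real, we first move it slightly off the axis within $\mathcal R$. We then deform the hopping linearly to Eq. (16). Along this path time reversal is preserved, the splitting of Lemma 2 persists, and the unit circle stays outside the spectrum.

We arrive at $\mathcal E=\mathcal L_\uparrow\oplus\mathcal L_\downarrow$, where $\mathcal L_\uparrow$ has Chern number $\pm C$. It has a nowhere-vanishing section $\xi_\uparrow+\xi_\downarrow$ obeying Eq. (24).

*Step 4: parity.* The form pairs only opposite spins. Equation (24) thus says that

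$$p(k)=\{\xi_\downarrow(k^*),\xi_\uparrow(k)\}\qquad\text{satisfies}\qquad p(k^*)=p(k).$$

Let $Z$ be the zero set of $\xi_\uparrow$. For $k\in Z$ we have $\xi_\downarrow(k)\ne0$ and $p(k^*)=p(k)=0$, which forces $\xi_\uparrow(k^*)=0$. So $Z$ is symmetric under $k\to k^*$.

Choose a symmetric closed neighborhood $N$ of $Z$ on which $\xi_\downarrow\ne0$, with a smooth boundary that avoids the four fixed points of $k\to k^*$. Over $N$, the map $\{\xi_\downarrow(k^*),\cdot\,\}$ trivializes $\mathcal L_\uparrow$ and represents $\xi_\uparrow$ by $p$. Hence, up to sign, $C$ is the winding number of $p$ along $\partial N$.

The map $k\to k^*$ acts freely on $\partial N$ and preserves its orientation. The function $p$ descends to the quotient, so its winding number on $\partial N$ is twice an integer. This contradicts the oddness of $C$. ∎

For Eq. (22), Eq. (19) also gives $h_t>0$ when $V$ and $t_R$ are small. For sufficiently small $\alpha$ and $t_R$, this Rashba quasicrystal therefore has an unbroken phase, followed by a $\mathcal{PT}$-broken phase with nonzero winding and no exponentially localized state.

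*Conclusions–* For the complex AAH potential, $\mathcal{PT}$-symmetry breaking always coincides with the first jump of the winding number, and localization never comes earlier. Nearest-neighbor RSO coupling in a chain only shifts the common threshold. In two dimensions, spin-orbit coupling can separate the transitions by making the bands topological. A Chern number then removes all normalizable eigenstates from a finite window above $h_t$, and an odd $\mathbb Z_2$ invariant removes all summable ones.

Three limitations remain. The bound $\eta$ on the modulation wave vector and the spin mixing comes from compactness and is not explicit. Theorem 3(a) bounds $h_c$ from below without determining it. Theorem 4 leaves open eigenvectors that are square-summable but not summable.
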